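\documentclass[prd,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{{\cal H}}
\newcommand{\ve}{\varepsilon}
\begin{document}
\title{Optimal bounds on the violation of the Huygens principle by cosmological gravitational waves.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the energy that a pulse of gravitational radiation leaves inside its light cone in
an expanding Friedman universe with $0\le p\le\rho$. Let $\ve$ be the initial radius of the pulse
in units of the Hubble radius. The tail carries at most $C(\ve^3+\ve^4)$ times the initial energy.
The constants are explicit and depend neither on time nor on the equation of state; in closed
universes the time interval and the initial curvature are restricted. For flat universes we prove
that both exponents are optimal. There, if the equation of state has $m$ bounded derivatives,
the cube improves to $\ve^{2m+3}$ for the multipoles $l\ge m$, and this is optimal as well.
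The total deviation from Huygensian propagation is of order $\ve^2$, and we find its exact
leading coefficient.
\end{abstract}
\maketitle

\section{Introduction.}

A flash of light in a Friedman universe is seen once and leaves nothing behind: it obeys the
Huygens principle \cite{Hadamard}. A burst of gravitational radiation is scattered by the
curvature and is in general followed by a tail \cite{FS,Caldwell}. Malec and Wyl\c e\.zek \cite{MW}
estimated this effect for axial modes in the Regge-Wheeler gauge \cite{RW}. They compared a wave
in a dust universe with the Huygensian wave having the same data, and bounded the energy of the
difference by the fraction $(e^\beta-1)^2$ of the initial energy. In the flat case
$\beta=HR/(2\sqrt{l(l+1)})$, where $H$ is the Hubble constant and $R$ is the {\it current}
radius of the pulse. After a few Hubble times this allows a quarter of the energy of a quadrupole
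wave to be scattered, however small the pulse was initially. Strong backscatter of long waves was
conjectured there on numerical grounds. Kulczycki and Malec \cite{KM} extended the equation to polar
modes and to general fluids.

Later work gave explicit propagators for special expansion laws
\cite{AC,Chu,NR}, and constructions of the tail of the Green function for more general flat backgrounds
\cite{JKS,CH,BGJK}; the last of these papers expressly leaves the energy of the tail aside.
Energy boundedness and decay are known for decelerated power laws \cite{Hagh}, and sum rules for
graviton production are studied in \cite{AS}. We know of no earlier bound on the energy of the tail
that is optimal, or that is uniform in the equation of state.

This paper gives such bounds, in terms of the {\it initial} value $\ve=H_0R_0$.
For a small quadrupole pulse in a flat universe they say, to leading order and for all times, that
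the fraction estimated in \cite{MW} is at most about $\ve^2/81$. The $\ve^2$ term is a
distortion that travels with the pulse. The fraction left in the tail is at most about
$10^{-3}\ve^3$. It is $O(\ve^5)$ if the speed of sound is bounded, and $O(\ve^7)$ for a mixture
of dust and radiation. For large pulses we give an exact solution in which a fixed part of the final
energy is backscattered.

Several ingredients are borrowed. The splitting into a Huygensian wave and a correction comes from
\cite{MW}, the Born amplitude from the theory of particle creation \cite{ZS}, and the expansion in
progressing waves from Hadamard \cite{Hadamard,Friedlander}. The examples use three known
mechanisms: superadiabatic amplification \cite{Grishchuk}, parametric resonance \cite{BL}
and refocusing by a sudden change of the medium \cite{Bacot}.

\section{Main equations.}

The background metric is $ds^2=a^2(-d\eta^2+dr^2+\sigma^2d\Omega^2)$, with $\sigma=r,\sin r,\sinh r$
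for $k=0,1,-1$. We put $t=\eta-\eta_0$. An axial mode with $l\ge2$ has
$g_{1\phi}=a\sigma Q\sin\theta\,\partial_\theta Y_{l0}$, and $Q$ satisfies \cite{MW,KM}
\begin{equation}
\partial_t^2Q+LQ=U(t)Q,\qquad L=-\partial_r^2+\frac{l(l+1)}{\sigma^2},\qquad
U=\frac{4\pi}{3}(\rho-3p)a^2 .
\label{master}
\end{equation}
The master function of polar modes satisfies the same equation \cite{KM}. Solutions of
$\partial_t^2Q+LQ=0$ will be called free waves. The energy used in \cite{MW} is
\begin{equation}
E(Q)=\tfrac12\left(\|\partial_tQ\|^2+\|Q\|_E^2\right),\qquad
\|u\|_E^2=\int dr\Big[(\partial_ru)^2+\frac{l(l+1)}{\sigma^2}u^2\Big],
\label{energy}
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(dr)$. At $t=0$ we take data $Q=f$, $\partial_tQ=g$, of finite
energy $E_0>0$ and supported in $r\le r_0$. We write
\[
\cH=a'/a,\qquad \cH_0=\cH(0),\qquad\sigma_0=\sigma(r_0),\qquad \ve=\cH_0\sigma_0=H_0R_0 .
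\]

{\it The background.} The wave is observed at an arbitrary time $T>0$. We assume that on $[0,T]$
the ratio $w=p/\rho$ is piecewise continuous, and that
\begin{equation}
\cH>0,\qquad 0\le p\le\rho;\qquad\mbox{if $k=1$, also}\quad r_0\le\pi/2,\quad T\le\pi/2,\quad\cH_0\ge1 .
\label{ass}
\end{equation}
The restrictions for $k=1$ are weaker than those of \cite{MW}. The Friedman equations read
$\cH^2+k=8\pi\rho a^2/3$ and $\cH'=-4\pi(\rho+3p)a^2/3$. In particular $|k|\le\cH_0^2$ in all three cases.
Put $b=\cH$ for $k=0,1$ and $b=\cH-1$ for $k=-1$. Since $p\ge0$,
\begin{equation}
0\le b\le\cH_0,\qquad |U|\le-b',\qquad b'\le-b^2/2 .
\label{b}
\end{equation}
The condition $0\le p\le\rho$ gives $(\rho-3p)^2\le\rho(\rho+3p)$, that is
$U^2\le-\frac12(\cH^2+k)\cH'$. Therefore
\begin{equation}
\int_0^T|U|\,dt\le\cH_0,\qquad
\int_0^TU^2dt\le\begin{cases}\cH_0^3/6,&k=0,-1,\\ 2\cH_0^3/3,&k=1.\end{cases}
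\label{U}
\end{equation}

{\it A Poincar\'e inequality.} For every $u$ of finite energy,
\begin{equation}
\int_0^{r_0}u^2dr\le\frac{\sigma_0^2}{x_l^2}\|u\|_E^2 .
\label{poinc}
\end{equation}
With $x_l=\sqrt{l(l+1)}$ this is immediate from (\ref{energy}). For $k=0$ the best value of $x_l$ is
the first positive zero of the spherical Bessel function $j_{l-1}$. Indeed, a maximizer exists by
compactness. It equals $rj_l(\omega r)$ for $r<r_0$, where $\omega^{-2}$ is the best constant, and it is
proportional to $r^{-l}$ for $r>r_0$. Matching the derivatives gives $j_{l-1}(\omega r_0)=0$.
From (\ref{poinc}) and its dual,
\begin{equation}
\|f\|\le\frac{\sigma_0}{x_l}\|f\|_E,\qquad \|L^{-1/2}g\|\le\frac{\sigma_0}{x_l}\|g\| .
\label{dual}
\end{equation}
For $k=0$ the second inequality is saturated by the restriction of the maximizer to $r\le r_0$.

{\it The spectrum of a pulse.} The map $u\mapsto uY_{l0}/\sigma$ carries $L$ into $-\Delta+k$.
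The eigenfunctions of $L$ with the eigenvalue $\omega^2$ are
$\psi_\omega=\omega\sigma\Phi_l$, where $\Phi_l(\omega,r)$ is the hyperspherical Bessel function
\cite{AbS}; for $k=0$ it is $j_l(\omega r)$. With $\hat u=\int u\psi_\omega dr$ one has
$\|u\|^2=\frac2\pi\int_0^\infty\hat u^2d\omega$. For $k=1$ all integrals over $\omega$ mean sums over
integers $\omega>l$. The Cauchy data of a field $X$ are described by one complex amplitude,
\begin{equation}
z[X]=\partial_t\hat X+i\omega\hat X,\qquad E(X)=\frac1\pi\int|z[X]|^2d\omega .
\label{amp}
\end{equation}
The initial amplitude of $Q$ is $\zeta=\hat g+i\omega\hat f$.

The addition theorem \cite{AbS} states that
$\sin(\omega d)/(\omega\sigma(d))=\sum_l(2l+1)\Phi_l(\omega,r)\Phi_l(\omega,r'){\rm P}_l(\cos\theta)$,
where $d$ is the distance between the two points. The left side is $1-(\omega^2-k)d^2/6+O(d^4)$.
Expanding at coincidence and dropping all terms but one from each of the resulting nonnegative sums, we get
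\begin{equation}
\Phi_l^2\le\frac1{2l+1},\qquad
(\partial_r\Phi_l)^2+\frac{l(l+1)}{\sigma^2}\Phi_l^2\le\frac{\omega^2-k}{2l+1},\qquad
\Phi_l^2\le\frac{(\omega^2-k)\sigma^2}{30}.
\label{Phi}
\end{equation}
The third inequality follows from the second, because $l\ge2$. We claim that
\begin{equation}
|\zeta|^2\le\Gamma\omega^2E_0,\qquad
\Gamma=\begin{cases}7\sigma_0^3/(6l+3),&\mbox{any $k$, $\ve\le1$},\\
\gamma_lr_0^3,&\mbox{$k=0$, any $\ve$},\end{cases}
\label{dens}
\end{equation}
where
\[
\gamma_l=\max_{\xi>0}G_l(\xi),\qquad G_l=j_l^2-j_{l-1}j_{l+1}.
\]

To prove the first line, note that $\int_0^{r_0}\sigma^2dr\le\sigma_0^3$. By the Schwarz inequality
$(2l+1)\hat g^2\le\omega^2\sigma_0^3\|g\|^2$, and the same holds for $f$.
The quadratic form of $L-k$ is $\int[\sigma^2(\partial_rF)^2+l(l+1)F^2]dr$, with $F=f/\sigma$.
Apply the Schwarz inequality for this form, on $(0,r_0)$, to
$(\omega^2-k)\hat f=\langle f,(L-k)\psi_\omega\rangle$. By (\ref{Phi}),
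\[
(2l+1)(\omega^2-k)\hat f^2\le\omega^2\sigma_0^3\left(\|f\|_E^2-k\|f\|^2\right).
\]
Hence $(2l+1)|\zeta|^2\le\omega^2\sigma_0^3(2E_0+|k|\|f\|^2)$. Finally $|k|\|f\|^2\le\ve^2E_0/3$ by (\ref{dual}).

For the second line use $\int_0^{r_0}r^2j_l^2(\omega r)dr=\frac12r_0^3G_l(\omega r_0)$. It gives
$\hat g^2\le\frac12\gamma_lr_0^3\omega^2\|g\|^2$. With $D=\partial_r-(l+1)/r$ one has $\|Df\|=\|f\|_E$ and
$\hat f=-\int Df\,rj_{l+1}(\omega r)dr$. Thus $\hat f^2\le\frac12\gamma_{l+1}r_0^3\|f\|_E^2$, and it remains to show
that $\gamma_{l+1}\le\gamma_l$. The recurrence relations give
\[
\xi G_{l+1}'=3j_lj_{l+2}-j_{l+1}^2,\qquad G_l-G_{l+1}=\frac{2\,(j_l^2+j_lj_{l+2})}{2l+3}.
\]
At the maximum of $G_{l+1}$ the first identity implies $j_lj_{l+2}\ge0$, and then the second implies
$G_l\ge G_{l+1}$.

\section{Analysis.}

In the radiation era $U=0$, and $Q$ coincides with the free wave $Q_0$ having the data $(f,g)$.
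Free waves obey the Huygens principle \cite{MW}: $Q_0=0$ for $r<|t|-r_0$, provided that $|t|\le\pi$ if $k=1$.

For other matter we measure the violation of the principle in two ways. The first is the
energy $E(x)$ of the difference $x=Q-Q_0$ at the time $T$, which is the quantity estimated in \cite{MW}.
The second is the energy $E_{\rm tail}$ of $Q$ at the time $T$ in the region $r<T-r_0$, which all
null rays from the initial support have already left. Clearly $E_{\rm tail}\le E(x)$.
We shall prove three statements.

\medskip
{\it (I) Under the assumptions (\ref{ass}), for all $l\ge2$, all $\ve$ and all data,}
\begin{eqnarray}
\sqrt{E(x)/E_0}&\le&\frac{\ve}{2x_l}+\sqrt{\kappa_l}\,\ve^{3/2}+3\ve^2,
\label{main1}\\
\sqrt{E_{\rm tail}/E_0}&\le&\sqrt{\kappa_l}\,\ve^{3/2}+4\ve^2 .
\label{main2}
\end{eqnarray}
{\it For $k=\pm1$ the constants are $x_l=\sqrt{l(l+1)}$ and $\kappa_l=1/(8l+4)$. For $k=0$, $x_l$ is the first
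positive zero of $j_{l-1}$ and $\kappa_l=\gamma_l/48$.}

\medskip
{\it (II) Let in addition $k=0$, $1\le m\le l$, and $|d^jw/d(\ln a)^j|\le M$ for $1\le j\le m$, where $M>0$. Then}
\begin{equation}
E_{\rm tail}\le C(m,M)\,\ve^{2m+3}E_0 .
\label{main3}
\end{equation}

{\it (III) These bounds are optimal in the following sense. Take suprema over all flat universes obeying
(\ref{ass}), all $T$ and all data, at fixed $l$ and $\ve$. Then}
\begin{equation}
\lim_{\ve\to0}\,\sup\frac{E(x)}{\ve^2E_0}=\frac1{4x_l^2},\qquad
\liminf_{\ve\to0}\,\sup\frac{E_{\rm tail}}{\ve^3E_0}\ge\frac{36}{5\pi^2}\,\kappa_l,\qquad
\inf_{\ve\ge1}\,\sup\frac{E_{\rm tail}}{\ve^4E_0}>0 .
\label{main4}
\end{equation}
{\it If the supremum is restricted to the universes of (II), then
$\liminf_{\ve\to0}\sup E_{\rm tail}/(\ve^{2m+3}E_0)>0$.}

\medskip
For the flat quadrupole $x_2\approx4.49$ and $\gamma_2\approx0.05$; also $36/(5\pi^2)\approx0.73$.
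Since $dw/d\ln a=-3(1+w)(dp/d\rho-w)$, every fluid obeying (\ref{ass}) and $0\le dp/d\rho\le1$ falls under (II) with
$m=1$, $M=6$. For a mixture of dust and radiation $dw/d\ln a=-w(1-3w)$, and one can take $m=l$.

The origin of the cube is simple. To first order, a wave of frequency $\omega$ is reflected with the
amplitude $\tilde U(2\omega)/(2\omega)$, where $\tilde U(\nu)=\int_0^TUe^{-i\nu t}dt$. The factor
$\omega^2$ in (\ref{dens}) cancels the square of the denominator, and the Plancherel formula leaves
$r_0^3\int U^2dt$. To make a proof of this, one must show that forward scattering stays out of the tail.
One must also control the frequencies $\omega<\cH_0$, at which the first order is not a good approximation.

\medskip
{\it Splitting of the wave.} The transform $y=\hat Q$ satisfies $y''+\omega^2y=Uy$, so that
\begin{equation}
z[x](t)=e^{i\omega t}\int_0^te^{-i\omega s}U(s)y(s)\,ds .
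\label{duh}
\end{equation}
Insert $y=y_0+\hat x$, where $y_0=\hat Q_0=(\zeta e^{i\omega t}-\bar\zeta e^{-i\omega t})/(2i\omega)$.
This gives
\begin{equation}
z[x](T)=e^{i\omega T}\Big[A\frac{\zeta}{i\omega}-\frac{\tilde U(2\omega)}{2i\omega}\bar\zeta+\varrho\Big],
\qquad A=\frac12\int_0^TU\,dt,\qquad\varrho=\int_0^Te^{-i\omega t}U\hat x\,dt .
\label{split}
\end{equation}
Accordingly we write the Cauchy data of $x$ at the time $T$ as $AP+B+Z$. We estimate the three terms
in turn.

\medskip
{\it The forward term.} Here $P$ is the free wave with the data $(-L^{-1}g,f)$, so that $\partial_tP=Q_0$.
By (\ref{U}) and (\ref{dual}),
\begin{equation}
|A|\le\cH_0/2,\qquad E(P)\le\sigma_0^2E_0/x_l^2 .
\label{P}
\end{equation}
In the region $r<t-r_0$ we have $\partial_tP=0$. Hence $P=u(r)$ there, with $Lu=0$.
Finiteness of the energy selects the solution behaving like $r^{l+1}$ at the origin, and therefore
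\[
n(r)\equiv\int_0^r\Big[u'^2+\frac{l(l+1)}{\sigma^2}u^2\Big]dr=uu' .
\]
For $k=0,-1$ the region eventually contains every $r$, so $n\le2E(P)$ on the whole half-line.
But $uu'\ge0$ and $uu''\ge0$, so $|u'|$ does not decrease. This forces $u=0$.

For $k=1$ the region contains all $r<\pi-r_0$ at $t=\pi$, so $n(\pi-r_0)\le2E(P)$. Moreover
$n'\ge2\sqrt{l(l+1)}\,uu'/\sigma\ge4n/\sin r$. Integration gives
$n(\pi/2)\le2E(P)\tan^4(r_0/2)\le2\sigma_0^4E(P)$. Here $\sigma_0^2\le\sigma_0\le\ve$.
Thus, for every $k$, the energy of $AP$ in $r<T-r_0$ is at most $\ve^4E_0$.

\medskip
{\it The reflected term.} One has $\int_0^\infty|\tilde U(2\omega)|^2d\omega\le\frac\pi2\int_0^TU^2dt$.
This is the Plancherel formula for $k=0,-1$, and the Bessel inequality on $[0,\pi]$ for $k=1$.
By (\ref{dens}),
\begin{equation}
E(B)=\frac1{4\pi}\int\frac{|\zeta|^2}{\omega^2}|\tilde U(2\omega)|^2d\omega
\le\frac{\Gamma E_0}8\int_0^TU^2dt .
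\label{B}
\end{equation}
With (\ref{U}) this yields $E(B)\le\kappa_l\ve^3E_0$ if $k=0$ or $\ve\le1$. In the remaining case the same bound follows from
$|\tilde U|\le\cH_0$, which gives $E(B)\le\cH_0^2E(P)/4\le\ve^2E_0/(4l(l+1))$.

\medskip
{\it The remainder.} Put $\mu=\cH_0/\omega$ and $I(t)=\int_0^t|Uy|\,ds$. By (\ref{duh}),
\begin{equation}
|\hat x|\le I/\omega,\qquad I'\le|U|\,(|\zeta|+I)/\omega .
\label{I}
\end{equation}
For $\mu\le1$ the Gronwall lemma and (\ref{U}) give $I\le(e^\mu-1)|\zeta|$, and so
\begin{equation}
|\varrho|\le\mu I(T)\le2\mu^2|\zeta| .
\label{high}
\end{equation}

For $\mu>1$ the exponential must be avoided. Let $Y$ solve $Y''=|U|Y$ with $Y(0)=|\hat f|$ and
$Y'(0)=|\hat g|$. Since $|\sin\omega t|\le\omega t$,
\[
|y(t)|\le|\hat f|+t|\hat g|+\int_0^t(t-s)|Uy|\,ds .
\]
Hence $|y|\le Y$ and $I\le Y'$. The inequalities (\ref{b}) supply a monotone quantity:
\begin{equation}
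\big(bY'+\tfrac12b^2Y\big)'=\big(b'+\tfrac12b^2\big)Y'+b\,(|U|+b')\,Y\le0 .
\label{mono}
\end{equation}
It follows that $bI\le\cH_0N$, where $N=|\hat g|+\cH_0|\hat f|\ge|\zeta|$.
Let $t_1$ be the first time at which $b\le\omega$, or $t_1=T$ if there is none. Either $t_1=0$ or
$b(t_1)\ge\omega$, and in both cases $I(t_1)\le\mu N$. By (\ref{b}), $\int_{t_1}^T|U|dt\le\omega$.
Applying (\ref{I}) on $[t_1,T]$ we obtain
\begin{equation}
|z[Q]|\le|\zeta|+I(T)\le2e\mu N,\qquad |\varrho|\le I(T)+\mu|\zeta|\le(2e+1)\mu N .
\label{low}
\end{equation}
With $\omega_+=\max(\omega,\cH_0)$, the bounds (\ref{high}) and (\ref{low}) imply, for all $\omega$,
\begin{equation}
|\varrho|\le\frac{13}2\,\frac{\cH_0^2}{\omega\omega_+}\big(|\hat g|+\omega_+|\hat f|\big).
\label{rho}
\end{equation}

Let $\ve\le1$. By (\ref{high}), the frequencies $\omega>1/\sigma_0$ contribute at most $4\ve^4E_0$ to $E(Z)$.
For the others $\omega_+\le1/\sigma_0$. The third inequality in (\ref{Phi}), with
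$\omega^2-k\le2\omega_+^2$, then gives
\[
\big(|\hat g|+\omega_+|\hat f|\big)^2\le\tfrac2{15}\,\omega^2\omega_+^2\sigma_0^5
\big(\|g\|^2+\omega_+^2\|f\|^2\big)\le\tfrac4{15}\,\omega^2\omega_+^2\sigma_0^5E_0 .
\]
Thus $|\varrho|^2\le12\,\cH_0^4\sigma_0^5E_0$ on a set of measure at most $1/\sigma_0$. This contributes less than
$4\ve^4E_0$.

If $\ve\ge1$, then (\ref{rho}) and (\ref{dual}) give
\[
\sqrt{E(Z)}\le\frac{13}{2\sqrt2}\left(\cH_0\|L^{-1/2}g\|+\cH_0^2\|L^{-1/2}f\|\right)
\le\frac{13\,\ve^2}{2\sqrt2}\Big(\frac{\|g\|}{\sqrt6}+\frac{\|f\|_E}6\Big)
\le\frac{13\sqrt7}{12}\,\ve^2\sqrt{E_0}.
\]
In both cases
\begin{equation}
\sqrt{E(Z)}\le3\ve^2\sqrt{E_0}.
\label{Z}
\end{equation}
The triangle inequality now gives (\ref{main1}) and (\ref{main2}), and (I) is proved.

\medskip
{\it Regular equations of state.} Assume the hypotheses of (II). In this part $C$ depends only on $m$ and $M$.
Let $q=(1+3w)/2$ be the deceleration parameter. Then $\frac12\le q\le2$ and
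\begin{equation}
\cH'=-q\cH^2,\qquad U=(1-q)\cH^2 .
\label{q}
\end{equation}
Hence $\int_0^T\cH^2dt\le2\cH_0$, and $|U^{(j)}|\le C\cH^{j+2}$ for $j\le m$.
Using $|j_l(\xi)|\le\xi^l$ for $\omega r_0\le1$, and (\ref{dens}) otherwise, we get
\begin{equation}
|\zeta|^2\le Cr_0^{2m+3}\omega^{2m+2}E_0 .
\label{densm}
\end{equation}
This is where $m\le l$ is needed. Let $P_j$ be the free wave with the initial amplitude
$(i\omega)^{-j}\zeta$, so that $P_0=Q_0$ and $\partial_tP_j=P_{j-1}$. For $j\le m+1$ its energy is finite, by
(\ref{densm}). The argument given for $P=P_1$ shows inductively that these waves vanish for $r<|t|-r_0$.
The field
\[
W=\sum_{j=0}^m\big[\alpha_j(t)P_j(t,r)+\beta_j(t)P_j(-t,r)\big]
\]
therefore has no tail. Choose $\alpha_0=1$, $\beta_0=0$ and, for $0\le j\le m$,
\[
2\alpha_{j+1}'=U\alpha_j-\alpha_j'',\qquad2\beta_{j+1}'=\beta_j''-U\beta_j,\qquad
\alpha_{j+1}(0)=-\beta_{j+1}(0)=-\tfrac12(\alpha_j'+\beta_j')(0).
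\]
Induction on $j$ gives $|\alpha_j|\le C\cH_0^j$ and $|\alpha_j^{(i)}|\le C\cH_0^{i+j-2}\cH^2$ for $i,j\ge1$,
$i+j\le m+2$. The same holds for $\beta_j$. In particular, if $F$ is $\alpha_{m+1}'$ or $\beta_{m+1}'$, then
\begin{equation}
\int_0^T|F|\,dt\le C\cH_0^{m+1},\qquad\int_0^TF^2dt\le C\cH_0^{2m+3}.
\label{F}
\end{equation}
When $W$ is inserted into (\ref{master}) the sum telescopes. The difference $V=Q-W$ satisfies
\[
\partial_t^2V+LV=UV+2\alpha_{m+1}'P_m(t)-2\beta_{m+1}'P_m(-t),\qquad
V(0)=0,\quad\partial_tV(0)=2\alpha_{m+1}(0)P_m(0).
\]
Let $V_0$ solve the same problem without the term $UV$. Then
\[
z[V_0](T)=2e^{i\omega T}\Big[\alpha_{m+1}(0)\hat P_m(0)+\int_0^Te^{-i\omega t}
\big(\alpha_{m+1}'\hat P_m(t)-\beta_{m+1}'\hat P_m(-t)\big)dt\Big].
\]
Write $\hat P_m$ as a sum of two exponentials, as in (\ref{split}). The first term and the nonoscillating
parts of the integral are real combinations of the amplitudes of $P_{m+1}(t)$ and $P_{m+1}(-t)$.
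They do not contribute to the tail. Each of the two oscillating parts has the modulus
$\omega^{-m-1}|\zeta||\tilde F(2\omega)|$. By (\ref{densm}), (\ref{F}) and the Plancherel formula, its energy is at most
$C\ve^{2m+3}E_0$.

It remains to bound $V-V_0$. At all times $|z[V_0]|\le C\mu^{m+1}|\zeta|$. For $\mu\le1$ the Gronwall lemma
gives $|z[V-V_0]|\le C\mu^{m+2}|\zeta|$. For $\mu>1$ we have $|z[W]|\le C\mu^{m+1}|\zeta|$, and
$|z[Q]|\le C\mu^2|\zeta|$ by (\ref{low}). Since $m\ge1$, this gives $|z[V-V_0]|\le C\mu^{m+1}|\zeta|$. By (\ref{densm}),
\[
E(V-V_0)\le Cr_0^{2m+3}E_0\Big[\int_0^{\cH_0}\cH_0^{2m+2}d\omega+
\int_{\cH_0}^\infty\frac{\cH_0^{2m+4}}{\omega^2}d\omega\Big]\le C\ve^{2m+3}E_0 .
\]
This proves (II).

\medskip
{\it Optimality for small pulses.} From now on $k=0$. For dust $U=2/\eta^2$ and $\cH=2/\eta$, so
$A\to\cH_0/2$ as $T\to\infty$. Take $f=0$ and a function $g$ saturating (\ref{dual}). Then
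$E(AP)\to\ve^2E_0/(4x_l^2)$, while $E(B+Z)=O(\ve^3)E_0$ uniformly in $T$. Together with (\ref{main1}),
this gives the first formula in (\ref{main4}).

For the tail we scale to $\cH_0=1$, fix $T$ and $l$, and let $r_0=\ve\to0$. Let $\xi_l$ be a point at which
$G_l$ is maximal, and put $\omega_*=\xi_l/\ve$. Take $f=0$ and $g\propto rj_l(\omega_*r)$ for $r\le r_0$, normalized
so that $E_0=1$. Then $|\zeta|^2/\omega^2=\ve^3\varphi(\ve\omega)$, where $\varphi$ is continuous, does not
depend on $\ve$, and satisfies $\varphi(\xi_l)=\gamma_l$. Define the background by (\ref{q}), with
\[
q(t)=\bar q+\ve^mh(2\omega_*t).
\]
Here $h$ has the period $2\pi$ and zero mean; let $h_1$ be its first Fourier coefficient.

For $m=0$ let $\bar q=5/4$, and let $h=\pm3/4$ on alternate half-periods. Then $p$ alternates between
$0$ and $\rho$, and $|h_1|=3/(2\pi)$. For $m\ge1$ let $\bar q=1$ and $h(s)=\vartheta\cos s$. Since
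$d/d\ln a=(1+\int_0^tq\,ds)\,d/dt$, the hypotheses of (II) hold on $[0,T]$ for all $\ve\le1$ if the constant $\vartheta>0$
is small enough.

In both cases $\cH\to\bar\cH=1/(1+\bar qt)$ uniformly, and $\ve^{-m}(1-q)e^{-2i\omega_*t}$ is bounded and tends
weakly to $-h_1$. Thus for each real $\nu$
\[
\ve^{-m}\tilde U(2\omega_*+2\nu)\to-h_1\int_0^T\bar\cH^2e^{-2i\nu t}dt .
\]
Substitute $\omega=\omega_*+\nu$ in the equality (\ref{B}). The Fatou lemma and the Plancherel formula give
\begin{equation}
\liminf_{\ve\to0}\frac{E(B)}{\ve^{2m+3}}\ge\frac{\gamma_l|h_1|^2}4\int_0^T\frac{dt}{(1+\bar qt)^4}.
\label{lowB}
\end{equation}

We must check that this energy lies in the tail. By (\ref{split}), the Cauchy data of $B$ are
\[
\frac12\int_0^TU(t)\,\big(-P,\partial_tP\big)(2t-T,r)\,dt .
\]
For $r\ge r_0$ one has $L^{-1}g=(2l+1)^{-1}r^{-l}\int s^{l+1}g(s)\,ds$, and the integral is $O(\ve^{l+3/2})$.
By the finite speed of propagation, $P(s,r)$ is static and equal to $-L^{-1}g$ for $r\ge|s|+r_0$.
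If $|2t-T|\le T-2r_0$, the energy norm of $P(2t-T)$ in $r\ge T-r_0$ is therefore $O(\ve^{l+3/2})$.
The remaining values of $t$ fill a set of length $2\ve$, and there we use $\sqrt{E(P)}=O(\ve)$.
Since $U=O(\ve^m)$, the energy of $B$ outside the tail is $O(\ve^{2m+4})$.

The term $Z$ is just as small. Put $J=\int_0^T|U|dt$. The Volterra equation for $y$ gives
$|y|\le e^{TJ}|\zeta|/\omega$, and then (\ref{I}) gives $|\varrho|\le J^2e^{TJ}|\zeta|/\omega^2$.
Splitting the integral at $\omega r_0=1$ and using (\ref{densm}) with $m=1$, we obtain
\begin{equation}
E(Z)\le CJ^4e^{2TJ}r_0^4E_0 .
\label{Zloc}
\end{equation}
In our case this is $O(\ve^{4m+4})$. As $P$ has no tail, (\ref{lowB}) holds with $E_{\rm tail}$ in place of $E(B)$.
For $m\ge1$ this is the last assertion of (III). For $m=0$ the right side tends to
$3\gamma_l/(20\pi^2)=36\kappa_l/(5\pi^2)$ as $T\to\infty$, which gives the second formula in (\ref{main4}).

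\medskip
{\it Optimality for large pulses.} Let $\ve\ge1$. Fill the universe with dust, $a\propto\eta^2$, from
$\eta_0=2r_0/\ve$ until $\eta_1=\eta_0+2r_0$, and with radiation afterwards. Note that $2r_0\le\eta_1\le4r_0$.
Fix a smooth function $\chi_1\ne0$ with compact support in $(0,1)$, and put $\chi(r)=\chi_1(r/r_0)$.
Let $\Psi$ be the free wave with the data $(\chi-\eta_0^2L\chi,\,-\eta_0L\chi)$ at $\eta_0$. With a prime denoting
$\partial_\eta$, set
\begin{equation}
Q=\begin{cases}\Psi''-\Psi'/\eta,&\eta\le\eta_1,\\[2pt]
\Psi''-\Psi'/\eta_1+\big[\Psi(\eta)-\Psi(2\eta_1-\eta)\big]/(2\eta_1^2),&\eta\ge\eta_1 .\end{cases}
\label{echo}
\end{equation}
The first line solves (\ref{master}) with $U=2/\eta^2$, and the second is a free wave. Both $Q$ and $Q'$ are continuous
at $\eta_1$. The initial data are $f=\eta_0^2L^2\chi$ and $g=0$.

At $\eta=2\eta_1-\eta_0$, that is at $T=4r_0$, the tail region is $r<3r_0$. Only the reversed wave
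$\Psi(2\eta_1-\eta)$ is present there, and it has refocused entirely into $r\le r_0$. Thus
$E_{\rm tail}=E(\Psi)/(4\eta_1^4)$. Write $s_j=\langle\chi,L^j\chi\rangle$; this is a positive constant times $r_0^{1-2j}$. Then
\[
E_0=\tfrac12\eta_0^4s_5,\qquad E(\Psi)=\tfrac12\left(s_1-\eta_0^2s_2+\eta_0^4s_3\right)\ge\tfrac38s_1,
\]
because $1-\xi+\xi^2\ge3/4$. Consequently
\[
\frac{E_{\rm tail}}{E_0}\ge\frac{3s_1}{16\,\eta_0^4\eta_1^4s_5}\ge c\,\ve^4,
\]
where $c>0$ depends only on $l$ and $\chi_1$. This completes the proof of (III).
The total energy of the second line of (\ref{echo}) is at most a constant times $s_1/r_0^4$. The tail therefore holds a
part of the {\it final} energy that is bounded below uniformly in $\ve\ge1$.

\medskip
The change of the equation of state is essential in this example. In a flat universe of pure dust,
$Q'+Q/\eta$ is a free wave with data supported in $r\le r_0$. In the tail region it vanishes, so
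$Q=u(r)/\eta$ there, and (\ref{master}) gives $u=c_0r^{l+1}$. The energy of this field in that region grows like
$c_0^2\eta^{2l-1}$, and (\ref{main1}) forces $c_0=0$. This agrees with the explicit scalar propagator of
\cite{AC}, whose tail is spatially constant. Flat dust thus maximizes $E(x)$ to leading order and yet leaves no tail.

We note the limits of these results. Statements (II) and (III) are proved for flat universes only, and
the best constant in the cubic law is located only between $0.72\,\kappa_l$ and $\kappa_l$.
Negative total pressure, as in an era dominated by a cosmological constant, is excluded by (\ref{ass}).
In a flat universe of that kind, (\ref{B}) and (\ref{Zloc}) still give
$\sqrt{E_{\rm tail}/E_0}\le(\gamma_lr_0^3\int_0^TU^2dt/8)^{1/2}+O(r_0^2)$, but not uniformly in $T$.
For wavelengths beyond the Hubble radius, (\ref{energy}) should be read as a norm of the field
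rather than as a locally measurable energy.

In conclusion, the size of a pulse at the moment of emission controls the violation of the Huygens principle
for as long as (\ref{ass}) holds. A pulse smaller than the Hubble radius loses to its tail at most a
fraction of order $(H_0R_0)^3$ of its energy. In a flat universe, each of the first $l$ bounded derivatives of the
equation of state gains two further powers. A pulse larger than the Hubble radius can backscatter
strongly, and its tail can reach, but not exceed, the order $(H_0R_0)^4$ times the initial energy.

\end{document}
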